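\documentclass[a4paper]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pla}[3]{[#1\,|\,#2\,|\,#3]}
\newcommand{\npl}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\newcommand{\mix}[4]{(#1\,|\,#2\,|\,#3;\,#4)}
\newcommand{\gap}{{\cdot}}

\begin{document}
\title{A minimal set of integral families for three-loop neutral B-meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-loop calculations rely on sorting a large number of Feynman diagrams into a small number of integral families. Computer programs do this by comparing topologies, which leaves open how far the result is from the optimum. We determine the optimum for the three-loop current-current contribution to the width difference of neutral $B$ mesons. An earlier analysis with \texttt{tapir} left about 900 topologies. We show that no method which only maps one graph topology into another can get below 70. We then give 28 explicit families of nine independent propagators which contain all diagrams, and we prove that 27 families cannot. For a massless charm quark the minimum is seven.
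\end{abstract}

\section{Introduction}

The oscillations of neutral $B$ mesons provide some of the most precise tests of the flavor sector of the Standard Model. They are governed by the off-diagonal elements $M_{12}^s$ and $\Gamma_{12}^s$ of the mass and decay matrices, through
\begin{equation}
\Delta M_s = 2|M_{12}^s|\,,\qquad \Delta\Gamma_s\approx 2|\Gamma_{12}^s|\,,\qquad a^s_{\rm fs}={\rm Im}\,\frac{\Gamma_{12}^s}{M_{12}^s}\,.
\end{equation}
We use the notation of the $B_s$ system. The $B_d$ system has the same integrals.

$\Gamma_{12}^s$ is given by the absorptive part of an amplitude with two insertions of the $\Delta B=1$ Hamiltonian. It is dominated by the current-current operators, which in the basis of Ref.~\cite{CMM} read
\begin{equation}\label{eq:ops}
Q_1=(\overline s\,T^a\gamma_\mu P_L\,q_2)(\overline q_1\,T^a\gamma^\mu P_L\,b)\,,\qquad
Q_2=(\overline s\,\gamma_\mu P_L\,q_2)(\overline q_1\,\gamma^\mu P_L\,b)\,,
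\end{equation}
with $q_1,q_2\in\{u,c\}$. Their $\mathcal O(\alpha_s^2)$ contribution requires three-loop diagrams. It was computed in Refs.~\cite{NNLO1,NNLO2,NNLO3}, and the penguin operators were added in Ref.~\cite{NNLO4}.

Before the integration-by-parts reduction, the diagrams have to be assigned to integral families. Gerlach~\cite{Gerlach} analyzed this step with \texttt{tapir}~\cite{tapir}. A comparison of Nickel indices left $\mathcal O(900)$ topologies, and he pointed out that this is only a coarse minimization. Current programs~\cite{FeynCalc,tapir4,DiaGen} go further. They use Pak's algorithm~\cite{Pak} or canonical momentum routings, and they map small topologies into larger ones. We are not aware of a determination of the minimal number of families for this process. With the definitions of Section~\ref{sec:analysis}, our result is the following.

\begin{theorem}\label{thm}
The minimal number of integral families which contain all sectors of the three-loop current-current diagrams is $28$. For $m_c=0$ it is $7$.
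\end{theorem}

The diagrams have 70 inequivalent sectors with eight propagators, which is the maximal number of independent propagators of a three-loop two-point graph. Mapping topologies into each other therefore cannot lead to fewer than 70 families. To get below this number, the ninth member of a family must also serve as a propagator. This device is well known, see e.g.\ Refs.~\cite{Ablinger,MS}. It is also known that ten line momenta suffice for all four-loop vacuum graphs if masses are ignored, see e.g.\ Ref.~\cite{NS}. What is new here is the optimal distribution of the masses and the proof that no other choice of momenta or masses does better. All steps are analytic.

\section{Diagram and topology analysis}\label{sec:analysis}

We use the kinematics of Ref.~\cite{Gerlach}. The external $b$-quarks carry the momentum $q$, the external $s$-quarks carry none, and only $b$ and $c$ are massive. We consider all connected $\mathcal O(\alpha_s^2)$ diagrams in a covariant gauge with two insertions $O_1,O_2$ of the operators~\eqref{eq:ops}. One-particle reducible diagrams and flavor-changing self-energies are included. We omit QCD self-energies of external legs, tadpoles, and the scaleless gluon self-energy with a four-gluon vertex. We also omit diagrams in which an up-type quark loop, together with its gluon corrections, is attached only at an operator. They vanish because $\gamma_\mu P_L\gamma^\mu P_L=0$.

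A denominator has the form $m^2-\ell^2$, where $\ell$ is a linear combination of $k_1,k_2,k_3,q$. We drop denominators without loop momentum and count equal ones once. Denominators with equal momenta and different masses are separated by partial fractions. Each resulting set of denominators is a \textit{sector} of the diagram. Sectors are identified if they differ by an invertible substitution $k_i\to\sum_jA_{ij}k_j+a_iq$. A \textit{family} is a set of nine denominators which are linearly independent modulo constants. It \textit{contains} a sector if the sector is a subset after such a substitution. Families with irreducible numerators need no separate treatment, since every independent set of denominators can be completed to nine.

It is convenient to join the two external $b$ legs into one line with momentum $q$ and to delete the external $s$ legs. This gives a four-loop vacuum graph. The new line gets the label $e$, and the others are labeled $b$, $c$ or $0$ according to their mass. We call $c$ and $0$ \textit{light}.

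There are two three-connected cubic graphs with four loops, the prism and $K_{3,3}$. They give the planar and the non-planar \textit{eight-line sectors}, and we write both as $3\times3$ arrays:
\begin{itemize}
\item In the prism $\pla{u_1u_2u_3}{v_1v_2v_3}{w_1w_2w_3}$, the outer columns are the two triangles. The middle column consists of the three \textit{rungs} between them. A vertex joins the rung of one row with the left entries, or with the right entries, of the other two rows. We may permute the rows and exchange the outer columns.
\item In $K_{3,3}=\npl{u_1u_2u_3}{v_1v_2v_3}{w_1w_2w_3}$, a vertex joins three entries from different rows and different columns. We may permute rows, permute columns and transpose.
\end{itemize}
A dot denotes a contracted line. Contracting $w_3$ in a prism leaves a one-loop bubble $u_3,v_3$ in series with the rung $w_2$. Moving the bubble to the other end of this rung gives
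\begin{equation}\label{eq:twist}
\pla{u_1u_2u_3}{v_1v_2v_3}{w_1w_2\gap}=\pla{u_2u_1u_3}{v_2v_1v_3}{w_1w_2\gap}\,.
\end{equation}

Every diagram has a \textit{bottom path} from $O_1$ through $e$ to $O_2$. In an \textit{exchange diagram} the two up-type quark lines also run from $O_1$ to $O_2$. In a \textit{double-penguin diagram} each operator has its own up-type loop.

Let us list the ways to place three disjoint paths between two vertices of our two graphs. In $K_{3,3}$ the path lengths are $(2,2,2)$ for non-adjacent and $(1,3,3)$ for adjacent vertices. In the prism they are $(1,3,3)$ for the ends of a rung, $(2,2,3)$ for non-adjacent vertices, and $(1,2,3)$ or $(1,2,4)$ for two vertices of a triangle. With masses $x,y,z$ on the paths, these six cases are, in the same order,
\begin{equation}\label{eq:shapes}
\begin{aligned}
M_{xyz}&=\npl{xz0}{0yx}{y0z}\,,& N_{xyz}&=\npl{yyz}{zzy}{00x}\,,\\
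R_{xyz}&=\pla{yzy}{zyz}{0x0}\,,& S_{xyz}&=\pla{zx0}{0yz}{xzy}\,,\\
T_{xyz}&=\pla{yz0}{yz0}{x0z}\,,& U_{xyz}&=\pla{yzz}{yzz}{x00}\,.
\end{aligned}
\end{equation}
Exactly one of $x,y,z$ equals $b$, and one entry $b$ has to be replaced by $e$. Where there is a choice, a superscript $r$ or $t$ indicates that $e$ is a rung or lies in a triangle. In $S^t_{xyb}$ we put $e$ into the first row. We write $N_{xbz}$ if $e$ is at the end of the bottom path (first row) and $N'_{xbz}$ if it is in the middle (second row).

The labeled graph determines the bottom path, and hence the operator vertices. Apart from the exchange of paths of equal length, the only coincidence is therefore $T_{xy0}=U_{xy0}$. Table~\ref{tab:count} counts the resulting 68 sectors. Each of them is the sector of a diagram, with gluons on the lines outside the three paths. They are inequivalent because a three-connected graph is determined by the linear relations among its line momenta~\cite{Whitney}.

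\begin{table}[h]
\caption{The eight-line sectors of the exchange diagrams. $U_{xy0}$ is counted as $T_{xy0}$.}\label{tab:count}
\begin{center}
\begin{tabular}{cccccccc}
\hline
$q_1q_2$ & $M$ & $N$ & $R$ & $S$ & $T$ & $U$ & total\\
\hline
$uu$ & 1&3&3&4&4&2&17\\
$uc$ & 1&5&5&7&8&6&32\\
$cc$ & 1&3&3&4&4&4&19\\
\hline
\end{tabular}
\end{center}
\end{table}

For the remaining diagrams we need the arrays
\begin{equation}\label{eq:extra}
\begin{aligned}
V_{yz}&=\pla{yzb}{yzb}{e0\gap}\,,& \Pi^{xy}_{mm'}&=\pla{mem'}{mxm'}{mym'}\,,\\
C_1&=\pla{00c}{00c}{e0\gap}\,,& C_2&=\pla{e0c}{b0c}{00\gap}\,,\\
C_3&=\pla{e0c}{b0c}{c0\gap}\,,& D_1&=\pla{cc0}{cc0}{0e\gap}\,.
\end{aligned}
\end{equation}
We abbreviate $\Pi_{mm'}=\Pi^{00}_{mm'}$. The double-penguin sectors $\Pi_{0c}$ and $\Pi_{cc}$ raise the number of eight-line sectors to 70.

\begin{lemma}\label{lem:list}
Every sector is contained in one of the $68$ sectors~\eqref{eq:shapes} or in one of
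\[
V_{00},\ V_{0c},\ V_{cc},\quad C_1,\ C_2,\ C_3,\quad D_1,\quad \Pi_{0c},\ \Pi_{cc},\ \Pi^{b0}_{c0},\ \Pi^{bb}_{00},\ \Pi^{bb}_{0c},\ \Pi^{bb}_{cc}\,.
\]
For diagrams without charm lines, the arrays without $c$ suffice.
\end{lemma}

\begin{proof}
Splitting a vertex only adds a denominator, so we may do this freely. If gluons couple to an open $s$-line, deleting its leg leaves a two-valent vertex between two massless lines, which we suppress. The operator then has a fourth line, which is massless. We split the operator so that this line ends on the bottom path.

The graph is now cubic and has six vertices. Call the bottom path together with the up-type lines at the operators the \textit{skeleton}. By our omissions, each connected piece of the rest has at least two ends on the skeleton. Only four vertices are available. The rest thus consists of two massless chords, or of one massless three-pointed star, or of one massless chord with a bubble of mass $m\in\{0,c,b\}$.

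\textit{Exchange diagrams.} Suppose that two edges of one path have equal momenta. Contracting one of them, different from $e$, does not change the denominators. If this brings a gluon end to another vertex, we can split again and put the gluon end on another skeleton edge at that vertex. We call this a slide.

If no piece connects two different paths, the first and the last edge of each path have equal momenta. We then slide one gluon end across an operator. So we may assume that a chord, or a pair of arms of the star, connects two paths. Together with the skeleton it forms the complete graph $K_4$. If there is a second chord with both ends on one edge of this $K_4$, we slide one end to a neighboring skeleton edge. The second chord, or the third arm, now joins two different edges of $K_4$. This gives a prism or $K_{3,3}$, and hence one of the sectors~\eqref{eq:shapes}.

A chord with a bubble gives $\pla{yzm}{yzm}{x0\gap}$, which is symmetric in $y,z$. It lies in $T_{xyz}$ for $m=0$ and in $U_{xyz}$ for $m=z$. The cases with $m\notin\{0,y,z\}$ are $V_{yz}$ for $m=b$, and $C_1,C_2,C_3$ for $m=c$.

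\textit{Double-penguin diagrams.} Let the loops have masses $m,m'$ and carry $n\le n'$ gluon ends. We have $n\ge1$ and $n+n'\le4$. For $n=1$ the first loop is a bubble between two lines of equal momentum.
\begin{itemize}
\item For $(n,n')=(2,2)$ both chords join the two loops, which gives $\Pi_{mm'}$. Note that $\Pi_{00}=R_{b00}$.
\item For $(1,3)$ one chord joins the loops and the other has both ends on the second loop. After a slide, if necessary, we get $\pla{m'm'm}{m'm'm}{0e\gap}$. This lies in $R_{bmm}$ for $m=m'$ and in $\Pi_{0c}$ for $(m,m')=(c,0)$. Otherwise it is $D_1$.
\item For $(1,2)$ the second loop is a triangle without an internal chord. Its three outer lines meet at the sixth vertex, one of them after passing through the bubble. One of the other two is massless. The sectors are $\Pi^{x0}_{mm'}$ with $x\in\{0,b\}$ and one outer entry contracted.
\item For $(1,1)$ we replace each of the two loops, with its adjacent lines, by a single line. This leaves a two-loop vacuum graph, whose nonzero momenta are among $q$, $k$ and $k+q$. Unless there is an additional charm bubble, the sectors lie in $\Pi^{xy}_{mm'}$ with $x,y\in\{0,b\}$ and one entry of each outer column contracted. With an additional charm bubble we get a product of three bubbles with momentum $q$. It lies in $\Pi_{0c}$, $\Pi_{cc}$ or $R_{bcc}$.
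\end{itemize}
It remains to treat $\Pi^{b0}_{mm}$ with an outer entry contracted in the first, second or third row. By Eq.~\eqref{eq:twist} it lies in $S^r_{bmm}$, $S^t_{bmm}$ or $U_{mbm}$, respectively.
\end{proof}

Partial fractions occur because the $b$-quark and the gluon next to a penguin bubble can carry the same loop momentum. Ref.~\cite{Gerlach} reports that none were needed in its setup. Our upper bound holds for any subset of the diagrams, and we return to the lower bound at the end of Section~\ref{sec:opt}.

\section{Topology minimization}\label{sec:min}

Together with $e$, a family has ten lines. We use two routings of ten momenta. In each of them any one line can be declared to be $q$.

The \textit{planar routing} consists of the differences $(ij)=\xi_i-\xi_j$ of five dual points. Their squares form a basis of the scalar products of four vectors. Omitting $(45)$ leaves a prism with the rows $(i4),(jk),(i5)$, where $\{i,j,k\}=\{1,2,3\}$. The same holds for any other omitted line after renaming the points.

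The \textit{mixed routing} is built from four vectors $p_0,\dots,p_3$:
\begin{equation}\label{eq:mixed}
X_i=p_i\,,\qquad Y_i=p_i+p_0\,,\qquad Z_k=p_i+p_j+p_0\,,\qquad Z_0=p_0\,.
\end{equation}
The ten squares determine successively all $p_i^2$, $p_i\cdot p_0$ and $p_i\cdot p_j$, so they are again a basis. We write $\mix{X}{Y}{Z}{\mu}$ for the labels of the three rows and of $Z_0$. The six relations $X_i+Y_j=Z_k$ are the vertices of $\npl XYZ$. Replacing the two which involve $Z_k$ by $Y_i-X_i=Z_0=Y_j-X_j$ shows that omitting $Z_k$ leaves the prism
\begin{equation}\label{eq:flip}
\pla{X_iX_kX_j}{Y_iY_kY_j}{Z_j\,\mu\,Z_i}\,.
\end{equation}

We now define three kinds of planar families. Lines which are not listed are massless.
\begin{itemize}
\item $\mathcal A_{xyz}$ has mass $x$ on $(12)$, mass $y$ on $(13),(14),(15)$, and mass $z$ on $(23),(24),(25)$. Omitting $(34)$, $(13)$ or $(23)$ gives $R_{xyz}$, $T_{xyz}$ or $T_{xzy}$.
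\item $\mathcal B_{xyz}$ has mass $x$ on $(12),(13)$, mass $y$ on $(14),(15)$, and mass $z$ on $(24),(25),(34),(35)$. Omitting $(24)$, $(13)$ or $(14)$ gives $S_{xyz}$, $U_{xyz}$ or $U_{yxz}$.
\item $\mathcal P^{xy}_{mm'}(\mu)$ has the labels $e,x,y,\mu$ on $(12),(13),(23),(45)$, mass $m$ on $(i4)$ and mass $m'$ on $(i5)$ for $i\le3$. Omitting $(45)$ gives $\Pi^{xy}_{mm'}$. Omitting $(13)$, $(15)$ or $(35)$ gives
\[
\pla{mm'm}{m'mm'}{e\mu y}\,,\quad \pla{emm'}{xmm'}{my\mu}\,,\quad \pla{xmm'}{ymm'}{me\mu}\,.
\]
\end{itemize}
In $\mathcal A$ and $\mathcal B$ one line $b$ is replaced by $e$. All $b$ lines are related by permutations of the points which preserve the masses. A single family therefore contains the stated sectors for every position of $e$.

\begin{table}[t]
\caption{The 28 families and the arrays which they contain. For a mixed family, the first array is obtained by omitting $Z_0$. For the others, the omitted line is given in parentheses.}\label{tab:fam}
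\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rll}
\hline
no. & family & contains\\
\hline
1 & $\mix{e00}{000}{000}{0}$ & $N_{b00}$,\quad $R_{b00}\ (Z_1)$,\quad $T_{b00}\ (Z_2)$\\
2 & $\mix{e00}{00b}{000}{0}$ & $M_{b00}$,\quad $S^r_{b00}\ (Z_1)$,\quad $S^t_{b00}\ (Z_3)$\\
3 & $\mix{e00}{0b0}{b00}{0}$ & $N_{0b0}$,\quad $V_{00}\ (Z_3)$\\
4 & $\mix{bb0}{00e}{000}{0}$ & $N'_{0b0}$\\
5 & $\mix{00c}{00e}{cc0}{0}$ & $N_{b0c}$,\quad $T_{bc0}\ (Z_2)$,\quad $R_{b0c}\ (Z_3)$\\
6 & $\mix{c00}{0ec}{b00}{c}$ & $M_{b0c}$,\quad $T_{b0c}\ (Z_1)$\\
7 & $\mix{e00}{0bc}{b00}{c}$ & $N_{cb0}$,\quad $S^r_{bc0}\ (Z_1)$,\quad $V_{0c}\ (Z_3)$\\
8 & $\mix{b00}{0ec}{b00}{c}$ & $N'_{cb0}$,\quad $S^t_{bc0}\ (Z_1)$\\
9 & $\mix{ebc}{ccb}{000}{c}$ & $N_{0bc}$,\quad $R^t_{cbc}\ (Z_3)$\\
10 & $\mix{bc0}{ce0}{bc0}{0}$ & $N'_{0bc}$,\quad $C_3\ (Z_3)$\\
11 & $\mix{cc0}{cce}{cc0}{b}$ & $N_{bcc}$,\quad $S^t_{bcc}\ (Z_2)$\\
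12 & $\mix{ec0}{0cb}{c0c}{b}$ & $M_{bcc}$,\quad $T^r_{ccb}\ (Z_1)$,\quad $T^t_{ccb}\ (Z_3)$\\
13 & $\mix{ec0}{cbc}{bc0}{c}$ & $N_{cbc}$,\quad $S^r_{bcc}\ (Z_1)$,\quad $V_{cc}\ (Z_3)$\\
14 & $\mix{cce}{00c}{bbc}{c}$ & $N'_{cbc}$,\quad $U_{cbc}\ (Z_2)$,\quad $R^r_{cbc}\ (Z_3)$\\
\hline
15 & $\mathcal A_{0b0}$ & $R^{r,t}_{0b0}$,\quad $T_{0b0}$,\quad $T^{r,t}_{00b}$\\
16 & $\mathcal B_{00b}$ & $S^{r,t}_{00b}$,\quad $U^{r,t}_{00b}$\\
17 & $\mathcal A_{cb0}$ & $R^{r,t}_{cb0}$,\quad $T_{cb0}$,\quad $T^{r,t}_{c0b}$\\
18 & $\mathcal A_{0bc}$ & $R^{r,t}_{0bc}$,\quad $T_{0bc}$,\quad $T^{r,t}_{0cb}$\\
19 & $\mathcal B_{0cb}$ & $S^{r,t}_{0cb}$,\quad $S^t_{c0b}$,\quad $U^{r,t}_{0cb}$,\quad $U^{r,t}_{c0b}$\\
20 & $\mathcal B_{b0c}$ & $S^{r,t}_{b0c}$,\quad $U_{b0c}$,\quad $U_{0bc}$\\
21 & $\mathcal A_{bcc}$ & $R_{bcc}$,\quad $T_{bcc}$\\
22 & $\mathcal B_{ccb}$ & $S^{r,t}_{ccb}$,\quad $U^{r,t}_{ccb}$\\
\hline
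23 & $\mathcal P^{00}_{0c}(c)$ & $\Pi_{0c}$,\quad $C_1\ (15)$\\
24 & $\mathcal P^{00}_{cc}(0)$ & $\Pi_{cc}$,\quad $U_{bcc}\ (13)$,\quad $D_1\ (35)$\\
25 & $\mathcal P^{b0}_{c0}(c)$ & $\Pi^{b0}_{c0}\supset C_2$,\quad $T_{cbc}\ (15)$\\
26--28 & $\mathcal P^{bb}_{00}(0)$, $\mathcal P^{bb}_{0c}(0)$, $\mathcal P^{bb}_{cc}(0)$ & $\Pi^{bb}_{00}$,\quad $\Pi^{bb}_{0c}$,\quad $\Pi^{bb}_{cc}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Our families are listed in Table~\ref{tab:fam}. Each entry follows by substitution into Eq.~\eqref{eq:flip} or into the three rules above, and $C_2\subset\Pi^{b0}_{c0}$ follows from Eq.~\eqref{eq:twist}. Families 1--14 contain the 14 non-planar and 16 planar sectors of Table~\ref{tab:count}. Families 15--22 contain 36 more, and the last two are $U_{bcc}$ and $T_{cbc}$. All other arrays of Lemma~\ref{lem:list} appear as well. Those without $c$ lie in the seven families 1--4, 15, 16 and 26. This proves the upper bounds of Theorem~\ref{thm}.

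As an example, take family 13 with $(p_1,p_2,p_3,p_0)=(q,k_1,k_2,k_3)$. In the topology list format of \texttt{tapir}, with $\texttt{M1}=m_b$ and $\texttt{M2}=m_c$, it reads
\begin{verbatim}
{"Fam13", {M2^2 - k1^2, -k2^2, M2^2 - (k3+q)^2, M1^2 - (k1+k3)^2,
  M2^2 - (k2+k3)^2, M1^2 - (k1+k2+k3)^2, M2^2 - (k2+k3+q)^2,
  -(k1+k3+q)^2, M2^2 - k3^2}, {k1, k2, k3}}
\end{verbatim}

\section{Optimality}\label{sec:opt}

We now allow arbitrary families. Sectors are called \textit{compatible} if some family contains all of them. We first derive necessary conditions for compatibility and then apply them to a set of test sectors.

\subsection{Conditions for compatibility}

The \textit{content} of a sector is its number of $b$, $c$ and massless denominators, written as three digits. A \textit{triple} is a set of three lines with linearly dependent momenta. The triples of an eight-line sector are its six vertices and, for a prism, the three rungs. The \textit{signature} of a sector lists, for each triple through $e$, the labels of the other two lines.

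\begin{lemma}\label{lem:tests}
In a family, a plane of momenta contains at most three lines, a three-dimensional space contains at most six, and $e$ lies in at most three triples.
\end{lemma}

\begin{proof}
The ten squares are linearly independent, and two or three vectors have three or six scalar products. Each triple through $e$ consists of $q$, $\ell$ and $\ell'=\alpha\ell+\gamma q$. Up to a constant, $\ell'^2-\alpha^2\ell^2$ is a combination of the three products $q\cdot k_i$. Different triples involve disjoint pairs of denominators, so four of them would give a linear dependence.
\end{proof}

This yields two tests for compatible sectors. The \textit{content test} requires that the digitwise maxima of their contents add up to at most nine. The \textit{signature test} requires that their signatures fit, with multiplicities, into a common list of three entries.

\begin{lemma}\label{lem:exchange}
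Let a family contain two different eight-line sectors. Then at least one of them is planar. Write it as $\pla{u_1u_2u_3}{v_1v_2v_3}{w_1w_2w_3}$, such that the other omits $w_2$ or $w_3$, and let $\mu$ be the remaining line of the family. The family has the planar routing, or the mixed routing with $Z_0=w_2$. The second sector is
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc}
omitted line & mixed routing & planar routing\\
\hline
$w_2$ & $\npl{u_1u_2u_3}{v_1v_2v_3}{w_3\mu w_1}$ & $\pla{u_1w_3v_1}{u_3w_1v_3}{v_2\mu u_2}$\\
$w_3$ & $\pla{u_2u_1u_3}{v_2v_1v_3}{w_1w_2\mu}$ & $\pla{v_2v_1u_3}{u_2u_1v_3}{w_1w_2\mu}$
\end{tabular}
\end{center}
The only planar eight-line sectors of the mixed routing are those of Eq.~\eqref{eq:flip}.
\end{lemma}

\begin{proof}
We use Whitney's theorem~\cite{Whitney}: two 2-connected graphs with the same cycle matroid are related by twists about pairs of separating vertices. See Refs.~\cite{BW,Duhr} for earlier applications to Feynman integrals.

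Let $\Gamma,\Gamma'$ be the graphs of the sectors, and let $f,f'$ be the lines which they do not share. The contracted graphs $\Gamma/f$ and $\Gamma'/f'$ carry the same momenta, so they have the same cycle matroid. Let $\ell_1,\dots,\ell_4$ be the incoming momenta at the four-valent vertex of $\Gamma'/f'$. Their only relation is that their sum vanishes. Up to a sign, the momentum of $f'$ is $\ell_1+\ell_2$, $\ell_1+\ell_3$ or $\ell_1+\ell_4$.

If $\Gamma=K_{3,3}$, or if $f$ is a rung, then $\Gamma/f$ is the wheel with four spokes and has no twists. The three splittings of its hub give one $K_{3,3}$ and two prisms, and one of them restores $f$. Hence the sectors are not both non-planar, and there are at most two candidates for $f'$.

If $f=w_3$, the only nontrivial twist is the one of Eq.~\eqref{eq:twist}. Before and after this twist, one of the three splittings repeats the momentum of $w_2$. Before the twist, a second splitting restores $f$. The third is then excluded by the linear dependence
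\[
(\ell_1+\ell_2)^2+(\ell_1+\ell_3)^2+(\ell_1+\ell_4)^2=\ell_1^2+\ell_2^2+\ell_3^2+\ell_4^2\,.
\]
Again at most two candidates remain.

For a given prism, each of our two routings provides a candidate, and the rules of Section~\ref{sec:min} give the displayed arrays. The candidates differ: the planar routing has ten triples, whereas by Eq.~\eqref{eq:mixed} the mixed one has only the nine triples $X_iY_jZ_k$ and $X_iY_iZ_0$. Finally, omitting $Z_0$, $X_i$ or $Y_i$ leaves six triples, while a prism has seven.
\end{proof}

\subsection{Test sectors}

The test sectors are listed in Table~\ref{tab:test} and are divided into five blocks. Besides arrays defined above, they include
\begin{equation}
\begin{aligned}
D_2&=\pla{00c}{0bc}{0e\gap}\,,& E_m&=\pla{mem}{\gap bm}{mb\gap}\,,\\
F&=\pla{\gap ec}{0b\gap}{0bc}\,,& G_{mm'}&=\pla{\gap e\gap}{mbm'}{mbm'}\,.
\end{aligned}
\end{equation}
All test sectors occur in diagrams. $V_{yz}$ arises from a gluon with a $b$-loop between the up-type lines of an exchange diagram. The double-penguin sectors arise as follows:
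\begin{itemize}
\item For $\Pi_{mm'}$ two gluons join the loops. For $G_{mm'}$ one gluon with a $b$-loop joins them.
\item For $D_1$ and $D_2$ one gluon joins an up loop and a charm loop. In $D_1$ the second gluon crosses the charm loop. In $D_2$ it joins the up loop to the bottom line of the same operator.
\item For $E_m$ each loop sends a gluon to the bottom line of the other operator.
\item For $F$ an up loop at $O_1$ and a charm loop at $O_2$ each send a gluon to the bottom line of $O_2$. The gluon from the up loop ends closer to $O_2$.
\end{itemize}
In the last two cases we take the partial fraction which keeps the $b$ propagators.

\begin{table}[t]
\caption{The test sectors, with their contents in parentheses.}\label{tab:test}
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
\hline
block & signature & sectors\\
\hline
1 & $00,00$ & $N_{b00}$ (008)\\
 & $00,00,00$ & $R_{b00}$ (008)\\
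 & $b0,00$ & $M_{b00}$, $S^t_{b00}$, $T_{0b0}$ (107)\\
 & $b0,b0$ & $N'_{0b0}$ (206)\\
 & $b0,b0,00$ & $T^r_{00b}$ (206);\ $U^r_{00b}$ (305)\\
\hline
2 & $c0,c0$ & $N_{b0c}$, $T_{b0c}$ (035);\ $T_{bc0}$ (026);\ $U_{b0c}$ (044);\ $V_{0c}$ (223)\\
 & $c0,c0,c0$ & $R_{b0c}$ (035)\\
 & $b0,c0$ & $M_{b0c}$ (125);\ $N_{cb0}$, $R^t_{cb0}$ (215);\ $N_{0bc}$, $R^t_{0bc}$ (233);\ $S^t_{0cb}$, $S^t_{c0b}$ (224)\\
 & $b0,c0,c0$ & $S^r_{bc0}$ (125);\ $S^r_{b0c}$ (134)\\
 & $b0,b0$ & $N'_{cb0}$ (215);\ $N'_{0bc}$ (233)\\
 & $b0,b0,c0$ & $T^r_{c0b}$ (215);\ $T^r_{0cb}$ (224);\ $U^r_{c0b}$ (314);\ $U^r_{0cb}$ (323)\\
\hline
3 & $cc,cc$ & $N_{bcc}$ (062);\ $T_{bcc}$ (053)\\
 & $cc,cc,cc$ & $R_{bcc}$ (062)\\
 & $cc,cc,00$ & $\Pi_{cc}$ (062);\ $D_1$ (043)\\
 & $b0,cc$ & $U_{cbc}$, $S^t_{bcc}$ (152)\\
 & $b0,cc,cc$ & $S^r_{bcc}$ (152)\\
 & $b0,b0$ & $N'_{cbc}$ (242)\\
 & $b0,b0,cc$ & $T^r_{ccb}$ (233);\ $U^r_{ccb}$ (332)\\
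\hline
4 & $00,00$ & $V_{00}$ (205)\\
 & $cc,cc$ & $V_{cc}$ (241)\\
 & $bb$ & $E_0$ (204);\ $E_c$ (240)\\
 & $bb,00$ & $F$ (222)\\
 & $bb,mm,m'm'$ & $G_{00}$ (204);\ $G_{0c}$ (222);\ $G_{cc}$ (240)\\
\hline
5 & $00,00,cc$ & $\Pi_{0c}$ (035)\\
 & $b0,00,cc$ & $D_2$ (124)\\
\hline
\end{tabular}
\end{center}
\end{table}

By Lemma~\ref{lem:exchange}, a family which contains a non-planar sector and another eight-line sector is mixed. Its row $Z$ is one of the rows or columns of the non-planar array. Up to the exchange of paths of equal length, there is one such choice for $M$ and there are four for $N$. Eq.~\eqref{eq:flip} gives the following prisms:
\begin{equation}\label{eq:generic}
\begin{array}{llll}
 M: & \pla{zx0}{y0x}{z\mu0}\,, & \pla{xz0}{0yx}{z\mu y}\,, & \pla{x0z}{0xy}{0\mu y}\,,\\[2pt]
 N,\ \text{I}: & \pla{yyz}{zzy}{x\mu0}\,, & \pla{yyz}{zzy}{x\mu0}\,, & \pla{yzy}{zyz}{0\mu0}\,,\\[2pt]
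 N,\ \text{II}: & \pla{zzy}{00x}{z\mu y}\,, & \pla{zzy}{00x}{z\mu y}\,, & \pla{zyz}{0x0}{y\mu y}\,,\\[2pt]
 N,\ \text{III}: & \pla{zy0}{zy0}{x\mu y}\,, & \pla{yz0}{yz0}{x\mu z}\,, & \pla{y0z}{y0z}{y\mu z}\,,\\[2pt]
 N,\ \text{IV}: & \pla{zy0}{yzx}{0\mu z}\,, & \pla{yz0}{zyx}{0\mu y}\,, & \pla{y0z}{zxy}{z\mu y}\,.
\end{array}
\end{equation}
Here $Z$ is $y0z$, $00x$, $yyz$, $zyx$ and $yz0$, respectively. We insert the labels of the non-planar test sectors and $\mu\in\{0,c,b\}$, and compare with Eqs.~\eqref{eq:shapes} and~\eqref{eq:extra}. The result is Table~\ref{tab:np}. It can also be checked from the planar side, where Lemma~\ref{lem:exchange} gives one non-planar array, with one free entry, for each rung other than $e$.

\begin{table}[t]
\caption{If a family contains the sector on the left, all its other eight-line test sectors belong to one of the sets on the right. The subscript gives a case of Eq.~\eqref{eq:generic} and a value of $\mu$ for which the set occurs.}\label{tab:np}
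\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
$N_{b00}$ & $\{R_{b00}\}_{{\rm II},0}$\quad $\{S^t_{b00}\}_{{\rm II},b}$\\
$M_{b00}$ & $\{T^r_{00b}\}_{b}$\quad $\{S^t_{b00},T_{0b0}\}_{0}$\\
$N'_{0b0}$ & $\{T_{0b0}\}_{{\rm II},0}$\quad $\{S^t_{b00}\}_{{\rm IV},0}$\\
\hline
$N_{b0c}$ & $\{R_{b0c},U_{b0c}\}_{{\rm II},c}$\quad $\{R_{b0c},T_{bc0}\}_{{\rm II},0}$\quad $\{T_{b0c},T_{bc0}\}_{{\rm III},0}$\\
$M_{b0c}$ & $\{T^r_{c0b},S^t_{0cb}\}_b$\quad $\{T^r_{0cb},S^t_{c0b}\}_b$\quad $\{T_{b0c},S^r_{b0c}\}_c$\quad $\{T_{bc0},S^r_{bc0}\}_0$\\
$N_{cb0}$ & $\{R^t_{cb0},U^r_{c0b}\}_{{\rm II},b}$\quad $\{T^r_{c0b}\}_{{\rm III},0}$\quad $\{S^r_{bc0},S^t_{0cb}\}_{{\rm IV},c}$\quad $\{S^t_{c0b}\}_{{\rm IV},c}$\\
$N_{0bc}$ & $\{R^t_{0bc},U^r_{0cb}\}_{{\rm II},b}$\quad $\{T^r_{0cb}\}_{{\rm III},0}$\quad $\{S^r_{b0c},S^t_{c0b}\}_{{\rm IV},0}$\quad $\{S^t_{0cb}\}_{{\rm IV},0}$\\
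$N'_{cb0}$, $N'_{0bc}$ & none\\
\hline
$N_{bcc}$ & $\{R_{bcc}\}_{{\rm II},c}$\quad $\{T_{bcc}\}_{{\rm III},0}$\quad $\{\Pi_{cc}\}_{{\rm IV},0}$\quad $\{S^t_{bcc}\}_{{\rm IV},b}$\\
$N'_{cbc}$ & $\{U_{cbc}\}_{{\rm II},c}$\quad $\{S^t_{bcc}\}_{{\rm IV},c}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem:special}
The following restrictions hold.
\begin{enumerate}
\item[(a)] No $T^r_{xyb}$ is compatible with any $U^r_{x'y'b}$. If a family contains $T^r_{c0b}$ and $T^r_{0cb}$, then $e$ is a rung in all its planar eight-line sectors.
\item[(b)] $R^t_{cb0}$ and $R^t_{0bc}$ are each incompatible with $S^r_{bc0}$ and with $S^r_{b0c}$.
\item[(c)] $T_{bcc}$ is incompatible with each of $U_{cbc}$, $S^t_{bcc}$ and $\Pi_{cc}$.
\item[(d)] $N_{bcc}$ is incompatible with $D_1$, and no $V_{yz}$ is compatible with any $E_m$.
\item[(e)] Among the eight-line test sectors, $V_{00}$ is compatible with none, and $V_{cc}$ at most with $S^r_{bcc}$. A family with $V_{0c}$ contains at most one member of each of the pairs $\{S^r_{bc0},S^r_{b0c}\}$, $\{S^t_{0cb},S^t_{c0b}\}$ and $\{N_{cb0},N_{0bc}\}$, and no other eight-line test sector.
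\end{enumerate}
\end{lemma}

\begin{proof}
(a) These sectors have three triples through $e$. By Lemma~\ref{lem:tests}, two of them in one family share these triples. The line of $T^r_{xyb}=\pla{ye0}{yb0}{x0b}$ which the second sector omits is therefore in the first row. Omitting the right entry gives the rungs $e,y,x$. This is impossible, since the second sector has a rung $b$. Omitting the left entry gives $\pla{0by}{b0x}{0e\mu}$ in the planar routing and $\pla{b0y}{0bx}{0e\mu}$ in the mixed one. Neither has a row with two entries $b$, as $U^r$ does. For $x\ne y$ only the second can be $T^r_{yxb}$. Then $e=Z_0$, which is always a rung in Eq.~\eqref{eq:flip}.

(b) By the contents, $S^r$ would have to omit a line $b$ of $R^t_{xbz}=\pla{ezb}{zbz}{0x0}$. For both choices, Lemma~\ref{lem:exchange} leaves $e$ in an outer column.

(c) The second sector would have to omit a massless line of $\pla{cc0}{cc0}{e0c}$. The resulting prisms are $\pla{ccc}{0e0}{c\mu c}$, $\pla{cc0}{0ec}{cc\mu}$ and $\pla{0e0}{ccc}{cc\mu}$. In all of them $e$ is a rung with a massless line in its row. This holds for none of the three sectors.

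(d) The first two columns of $D_1$, or of $V_{yz}$, are six lines in a three-dimensional space $H$, and they include $e$. By Lemma~\ref{lem:tests}, the other four lines of the family lie outside $H$. An eight-line sector of the family has at least five lines in $H$, and these span $H$. Setting them to zero leaves a single loop momentum. Thus its lines outside $H$ form a cycle of its graph.

A cycle of $K_{3,3}$ has at least four lines. In a family with $D_1$, the sector $N_{bcc}$ would hence contain the massless bubble of $D_1$. This would put $00$ into its signature.

The two $b$ lines of $V_{yz}$ form a triple with a massless line, so they cannot form one with $e$. A family with $V_{yz}$ and $E_m$ therefore has at least three $b$ lines, all outside $H$. Each bubble of $E_m$ forms a triple with a $b$ line, so it has a light line outside $H$. This makes five lines outside $H$, a contradiction.

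(e) By the proof of (d), the sector has a cycle of length at most four which contains all its $b$ lines and avoids $e$. It has at least one $b$ line, since $V_{yz}$ has two.

If it has exactly one, it omits a $b$ line of the family, and the cycle is a triangle. As the $b$ line is adjacent to $e$, the latter is a rung. This leaves $S^r_{bc0}$, $S^r_{b0c}$ and $S^r_{bcc}$. Two of them in one family would have the same light lines, but their contents differ.

For $N'$, $R^t$ and $T^r$, the only cycle of length at most four through both $b$ lines contains $e$. For $U^r$ no such cycle contains the three $b$ lines. This leaves $N_{cb0}$ and $N_{0bc}$, which exclude each other, and $S^t_{xyb}$. In $S^t_{xyb}$ the cycle has the labels $b,b,0,x$, so the four lines outside $H$ determine $x$. The signature test now assigns the remaining sectors to $V_{0c}$ and $V_{cc}$ as stated.
\end{proof}

\begin{lemma}\label{lem:blocks}
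Test sectors from different blocks are incompatible, except possibly $V_{cc}$ with $S^r_{bcc}$ or $D_1$.
\end{lemma}

\begin{proof}
Consider first two eight-line sectors. If one is non-planar, the claim follows from Table~\ref{tab:np}. Two planar ones pass the signature test only if their signatures are two of $(b0,00)$, $(b0,c0)$ and $(b0,cc)$. All these pairs fail the content test.

By its signature, $D_1$ can be compatible only with block 3 and with $V_{cc}$. Likewise, $D_2$ could be compatible only with sectors of signature $(b0,00)$ or $(b0,cc)$, and these fail the content test. Pairs of a $V_{yz}$ and an eight-line sector are covered by Lemma~\ref{lem:special}(e). The sector $V_{0c}$ is incompatible with block 4 by Lemma~\ref{lem:special}(d) and the signature test.

Finally, let a family contain an eight-line test sector and one of $E_m$, $F$, $G_{mm'}$. The family has a triple $e,b,b$. The eight-line sector contains exactly one of these two $b$ lines, and all light lines of the family. Its signature has only two entries, and they do not involve this $b$ line. By Table~\ref{tab:test}, it has the signature $(b0,c0)$ and two $b$ lines. The signature test then excludes $F$ and $G_{mm'}$. The $b$ line in question is the last edge of the bottom path and is not a rung. Its only triples in the sector have the labels $b,b,0$ and $b,c,0$. But $E_m$ requires a triple $b,m,m$.
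\end{proof}

\subsection{Counting the families}

Fix a set of families which contains all test sectors. We say that a family \textit{meets} a set of sectors if it contains one of them.

\medskip\noindent
\textit{Block 1 needs five families.} The sector $U^r_{00b}$ is incompatible with the rest of the block, by the content test, Table~\ref{tab:np} and Lemma~\ref{lem:special}(a). Suppose that three families contain the rest. Then each contains one of the three non-planar sectors. By Table~\ref{tab:np}, $R_{b00}$ goes with $N_{b00}$ and $T^r_{00b}$ goes with $M_{b00}$, and these two families contain no further test sector. The family of $N'_{0b0}$ cannot contain both $T_{0b0}$ and $S^t_{b00}$, a contradiction.

\medskip\noindent
\textit{Block 2 needs ten families.} The sectors $N'_{cb0}$ and $N'_{0bc}$ are incompatible with all other test sectors and need two families. Suppose that at most seven others meet the block. Define
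\[
\begin{aligned}
\mathcal L&=\{N_{b0c},\,R_{b0c},\,T_{bc0},\,T_{b0c},\,U_{b0c}\}\,,\\
\mathcal K&=\{R^t_{cb0},\,R^t_{0bc},\,T^r_{c0b},\,T^r_{0cb},\,U^r_{c0b},\,U^r_{0cb}\}\,.
\end{aligned}
\]
A family which meets $\mathcal L$ has at most one $b$ line, and it has none if it contains two members. It contains at most three members. Indeed, $T_{bc0}$ and $U_{b0c}$ fail the content test, and $N_{b0c}$ admits only two others.

A family contains at most two members of $\mathcal K$. The content test excludes the two $R^t$ together, and also one $R^t$ with both $U^r$. Lemma~\ref{lem:special}(a) excludes all other choices of three.

Let $\Psi$ be a family which contains $V_{0c}$. It meets neither $\mathcal L$ nor $\mathcal K$, and it misses one of $S^r_{bc0},S^r_{b0c}$. Let $\Phi$ contain the missing sector. By the signature test and Lemma~\ref{lem:special}(b), $\Phi$ does not meet $\mathcal K$. It contains at most one member of $\mathcal L$. So we need three further families for $\mathcal K$ and two more, $\Omega_1$ and $\Omega_2$, for $\mathcal L$. This exhausts the seven, and the three families for $\mathcal K$ divide it into pairs.

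We claim that $\Phi$ has only one $b$ line. By Table~\ref{tab:np} and Lemma~\ref{lem:special}(e), $M_{b0c}$ lies in $\Phi$ or in an $\Omega_i$. If it lies in $\Phi$, the ninth denominator is a rung of $S^r_{bc0}$ or $S^r_{b0c}$ and hence light. If it lies in $\Omega_i$, this family contains only one member of $\mathcal L$. The other $\Omega$ contains at most three, so $\Phi$ meets $\mathcal L$. The claim follows in both cases.

The sectors $N_{cb0}$, $N_{0bc}$, $S^t_{0cb}$ and $S^t_{c0b}$ have two $b$ lines. They must therefore lie in $\Psi$ or in the families for $\mathcal K$. At least one of the two non-planar ones is not in $\Psi$. By Table~\ref{tab:np}, one pair of $\mathcal K$ is then $\{R^t_{cb0},U^r_{c0b}\}$ or $\{R^t_{0bc},U^r_{0cb}\}$. Since no $T^r$ is paired with a $U^r$, the three pairs are
\[
\{R^t_{cb0},U^r_{c0b}\}\,,\qquad \{R^t_{0bc},U^r_{0cb}\}\,,\qquad \{T^r_{c0b},T^r_{0cb}\}\,.
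\]
The first two families have the contents 315 and 333, so they contain no sector of content 224. The third contains no $S^t$ by Lemma~\ref{lem:special}(a). Thus $\Psi$ contains both $S^t_{0cb}$ and $S^t_{c0b}$, which contradicts Lemma~\ref{lem:special}(e).

\medskip\noindent
\textit{Block 3 needs seven families, and six if $S^r_{bcc}$ and $D_1$ are left out.} The sectors $T^r_{ccb}$, $U^r_{ccb}$ and $N'_{cbc}$ are pairwise incompatible and occupy three families. By the signature test, these contain no other sector of the block except possibly $U_{cbc}$ and $S^t_{bcc}$. By the content test and Table~\ref{tab:np}, they contain at most one of these two. The other lies in a fourth family. It contains none of $R_{bcc}$, $\Pi_{cc}$, $D_1$ and $T_{bcc}$, by the signature test and Lemma~\ref{lem:special}(c). Since $R_{bcc}$ and $\Pi_{cc}$ fail the signature test, they need a fifth and a sixth family.

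Suppose that these six contain the whole block. By its signature, $S^r_{bcc}$ lies in the fourth family, so $N_{bcc}$ does not. By Lemma~\ref{lem:special}(c), $T_{bcc}$ goes with $R_{bcc}$. By Table~\ref{tab:np}, $N_{bcc}$ then goes with $\Pi_{cc}$. But $D_1$ is compatible with neither $R_{bcc}$ nor $N_{bcc}$, a contradiction.

\medskip\noindent
\textit{Block 4 needs four families, and five if some family contains $V_{cc}$ but no triple $e,b,b$.} The sectors $V_{00}$, $V_{cc}$, $E_0$ and $E_c$ are pairwise incompatible by the two tests and Lemma~\ref{lem:special}(d). This gives the first claim.

For the second, suppose that only three other families meet the block. The three $G_{mm'}$ are pairwise incompatible by their signatures, so each of these families contains one. The signature test puts $V_{00}$ with $G_{00}$. Since $E_0$ is compatible with neither $V_{00}$ nor $G_{cc}$, it goes with $G_{0c}$. Now $F$ has no place:
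\begin{itemize}
\item With $G_{cc}$ it fails the signature test.
\item With $V_{00}$ it requires three $b$ lines, as in the proof of Lemma~\ref{lem:special}(d), besides two charm lines and five massless ones.
\item With $G_{0c}$ and $E_0$ it requires three charm lines. The reason is that the charm bubble of $G_{0c}$ forms a triple with $e$, and that of $F$ forms one with a $b$ line. No two of the four massless lines of $E_0$ form a triple with $e$, so $G_{0c}$ requires a fifth. There are also two $b$ lines.
\end{itemize}
The last two cases need ten denominators, which proves the second claim.

\medskip\noindent
\textit{Block 5 needs two families}, by the signature test.

\begin{proof}[Proof of Theorem~\ref{thm}]
If no family meets both block 3 and block 4, these blocks need $7+4=11$ families. Otherwise, by Lemma~\ref{lem:blocks}, some family contains $V_{cc}$ together with $S^r_{bcc}$ or $D_1$. The signature of either sector leaves no room for a triple $e,b,b$. Then five families meet block 4, and six different ones meet block 3 without $S^r_{bcc}$ and $D_1$. We again obtain 11. By Lemma~\ref{lem:blocks} the other blocks share no families, so the total is at least
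\[
5+10+11+2=28\,.
\]
For $m_c=0$, block 1 and the sectors $V_{00}$ and $E_0$ need $5+1+1=7$ families. Section~\ref{sec:min} shows that both bounds are attained.
\end{proof}

Only the test sectors $E_0$, $E_c$ and $F$ stem from partial fractions. Without them, the three $G_{mm'}$ still force three and four families in the two cases of block 4, and the same proof gives the lower bound 27.

\section{Conclusion}

We have shown that the three-loop current-current diagrams for $B_s$--$\overline B_s$ mixing fit into the 28 integral families of Table~\ref{tab:fam}, and that this number is minimal. It compares with the $\mathcal O(900)$ topologies of Ref.~\cite{Gerlach} and with the limit of 70 for mappings between graph topologies. For a massless charm quark, and hence for a naive Taylor expansion in $m_c$, the minimum is seven.

The optimum refers to the denominators of the diagrams. We have not used cancellations against numerators, vanishing color factors, cut conditions or integration-by-parts identities, and we make no claim about the running time of a reduction. If the penguin operators are included, 28 remains a lower bound, but further mass assignments have to be covered.

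\end{document}
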